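\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\HH}{\mathbf H}
\newcommand{\bQ}{\overline{\QQ}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Cp}{\CC_p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\rH}{\mathrm H}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sico}{\mathrm{sc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
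\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conj}{Conj}
\title{Weak geometric liftings and the cohomology\\
of varieties of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Noot lifted the Galois representations of an abelian variety to a group
with simply connected derived group. For Mumford--Tate groups of type
$D_k^\HH$ he showed, assuming the Mumford--Tate conjecture, that the
lift lies outside the tannakian category generated by abelian
varieties. We prove that it lies outside the category generated by
\emph{all} smooth proper varieties of dimension less than an explicit
integer $\delta$, equal to $\lfloor k/2\rfloor$ or to $k/2-1$. The
Mumford--Tate conjecture is not assumed, except for an explicit list of
types. The result covers non-faithful representations and arbitrary
weak geometric lifts, and so gives the converse of Noot's criterion for
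a lift to come from abelian motives.

These statements follow from a theorem valid for every abelian variety.
For each $d$, it determines which representations of a weak geometric
lift are generated by geometric representations whose Hodge--Tate
weights spread over at most $d$ steps. In that theorem the value of
$\delta$ is exact.
\medskip\par\noindent
\emph{2020 Mathematics Subject Classification} 11G10, 11F80, 14K15
\end{abstract}

\section*{Introduction}
According to Fontaine and Mazur \cite{FM}, an irreducible geometric
$p$-adic Galois representation should occur, up to a twist, in the
cohomology of an algebraic variety. We study how large such a variety
has to be for a class of representations introduced by Noot \cite{No}.

Let $A$ be an abelian variety over a number field $F$, let $G$ be its
Mumford--Tate group and let $\rho_{A,p}\colon\cG_F\to G(\Qp)$ be its
$p$-adic representation. A \emph{weak geometric lift} of $\rho_{A,p}$
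is a geometric representation $\rho'\colon\cG_F\to G'(\Qp)$, together
with a central isogeny $G'^\der\to G^\der$, such that $\rho'$ and
$\rho_{A,p}$ agree in the adjoint group. Noot proves that, for $F$
large enough, there is such a lift with $G'^\der$ equal to the
universal cover $G^\sico$ of $G^\der$. Each geometric factor $\iota$ of
type $D_k^\HH$ contributes a central element $z_\iota\in G^\sico$ of
order two, which generates the kernel of $\Spin_{2k}\to\SO_{2k}$. If
all the $z_\iota$ are trivial in $G'$, then the lift comes from abelian
motives \cite[4.9, 4.11]{No}.

The negative half of Noot's result is \cite[Theorem~6.2]{No}. It
assumes that $G^\ad$ is $\QQ$-simple of type $D_k^\HH$ with $k\ge5$,
and that $\rho_{A,p}$ has Zariski dense image. The conclusion is that a
faithful representation of the simply connected lift is not in the
tannakian category generated by abelian varieties. A variant for $k=4$
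is stated in \cite[6.5]{No}. This is the half that we improve.

Let $\cV_d$ be the tannakian category generated by the cohomology of
the smooth proper varieties of dimension at most $d$. Thus $\cV_1$ is
the category generated by abelian varieties. The category $\cV_d$ is
contained in a category $\cH_d$ defined by a bound on the Hodge--Tate
weights, see~\ref{categories}. To a factor $\iota$ of type $D_k^\HH$ we
attach in~\ref{def-delta} an integer $\delta_\iota\ge2$, equal to
$\lfloor k/2\rfloor$ or to $k/2-1$. We call $\iota$ \emph{full} if the
image of $\rho_{A,p}$ is Zariski dense in that adjoint factor. The
following holds for every $A$, every $p$ and every representation $W$
of every weak geometric lift to a reductive group.
\begin{itemize}
\item For $d\ge1$, the representation $W$ belongs to $\cH_d$ if and
only if $z_\iota$ acts trivially on $W$ for all full $\iota$ with
$\delta_\iota>d$ (theorem~\ref{main}).
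\item Every factor is full, unless its type is \emph{exceptional} in
the sense of~\ref{def-delta} (theorem~\ref{fullness}).
\end{itemize}
The type $D_4^\HH$ is never exceptional. Among the outer forms, which
include all cases with $k$ odd, only the values
$k=18,35,50,98,\ldots$ are exceptional, and there are $O(\sqrt x)$ of
them up to $x$.

Suppose that $A$ has no exceptional factor, or that it satisfies the
Mumford--Tate conjecture. It then follows that $W$ comes from abelian
varieties \emph{if and only if} all the $z_\iota$ act trivially. If
$z_\iota$ acts non-trivially, then no collection of varieties of
dimension less than $\delta_\iota$ generates $W$
(corollary~\ref{converse}). For $k\ge7$, for instance, curves and
surfaces together do not suffice. Another consequence is that no
$\cV_d$ contains all geometric tensor square roots of objects of
$\cV_1$ (corollary~\ref{roots}).

Two things are not achieved here. We do not construct varieties, so the
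bound $\delta_\iota$ is proved to be exact for $\cH_d$ and is only a
lower bound for $\cV_d$. Nor do we prove fullness for the exceptional
types. Corollary~\ref{equivalence} shows that, for these types, the
statement about $\cH_1$ is equivalent to the Mumford--Tate conjecture.

Counting the weights of a cocharacter on a spin representation is the
method of Deligne \cite[1.3]{De1} and of Noot. A Hodge-theoretic
obstruction of a similar kind, to domination by products of varieties
of small dimension, was used by Schoen \cite{Sc}. The problem of
realizing half-spin Hodge structures is discussed by Friedman and Laza
\cite{FL}, and the general lifting problem for motives by Patrikis
\cite{Pa}.

Section~\ref{sect-full} proves fullness. It rests on a theorem of Pink
\cite{Pi} and overlaps with the work of Vasiu \cite{Va}, who proved the
Mumford--Tate conjecture for several types $D_k^\HH$, in particular for
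most odd $k$. We claim no novelty for those cases and give a uniform
proof of what we need. Section~\ref{sect-indep} shows that distinct
full factors are independent. The device of passing to an auxiliary
abelian variety in order to apply Faltings' theorem is taken from
\cite{Va} and from Commelin \cite{Co}. The main theorem and its
consequences are in section~\ref{sect-main}.

\section{Preliminaries}

\subsection{Basic notations.}\label{basic}
Number fields are subfields of $\bQ\subset\CC$, and $\cG_F$ is the
absolute Galois group of $F$. We fix a prime number $p$ and an
embedding $\tau_0\colon\bQ\to\Cp$, which is used to extend scalars.

A \emph{Galois representation} is a continuous representation of some
$\cG_F$ on a finite dimensional $\Qp$-vector space. We identify it with
its restrictions to open subgroups, so $F$ may be enlarged at any time.
Its \emph{monodromy group} $H$ is the identity component of the Zariski
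closure of its image. We write $\langle U\rangle$ for the tannakian
category generated by $U$. If $U$ and $W$ are representations of $H$,
then $W\in\langle U\rangle$ if and only if the kernel of $H\to\GL(U)$
acts trivially on $W$.

The word \emph{geometric} is used as in \cite[\S1]{FM}. The target $G'$
of a weak geometric lift is always a connected reductive group over
$\Qp$.

\subsection{Width.}\label{width}
Consider a semisimple geometric representation with monodromy group
$H$. Each embedding $\tau\colon\bQ\to\Cp$ gives a Hodge--Tate
decomposition, and hence a cocharacter $\mu_\tau$ of $H_{/\Cp}$, see
\cite[\S1]{Se}. These cocharacters are compatible with the maps between
monodromy groups. We normalize them to have weights $0$ and $1$ on the
$\rH^1$ of an abelian variety. Let $\nu_\tau$ be the quasi-cocharacter,
i.\ e.\ the fractional cocharacter, of $H^\der_{/\Cp}$ with the same
image as $\mu_\tau$ in the adjoint group.

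The \emph{spread} of a quasi-cocharacter on a representation is its
largest weight minus its smallest weight. Spreads add up in tensor
products. Let $U$ be an irreducible representation of $H_{/\Cp}$, or of
the universal cover of $H^\der_{/\Cp}$. The \emph{width} of $U$ is the
maximum over $\tau$ of the spread of $\nu_\tau$ on $U$. The width of an
arbitrary representation is the maximum of the widths of its
irreducible constituents over $\Cp$. The width of a geometric Galois
representation is that of its semisimplification.

Characters have width $0$, and every irreducible representation of
$H^\der_{/\Cp}$ extends to $H_{/\Cp}$. The absolute Galois group of
$\Qp$ permutes the $\mu_\tau$, by transport of structure. Hence every
irreducible representation of $H_{/\Cp}$ is a constituent of a
$\Qp$-linear representation of $H$ of the same width.

\subsection{The categories $\cV_d$ and $\cH_d$.}\label{categories}
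Let $d\ge1$. The tannakian category $\cV_d$ is generated by the
$\rH^i_{\text{\'et}}(X,\Qp)$, for $X$ smooth and proper over $\bQ$ of
dimension at most $d$. Every abelian variety is a quotient of a
Jacobian, so $\cV_1$ is the category generated by abelian varieties.
The tannakian category $\cH_d$ is generated by the geometric
representations of width at most $d$.

The cohomology of $X$ is geometric, with Hodge--Tate weights between
$0$ and $\dim X$, see \cite{Ts}. Therefore
\[
\cV_d\subset\cH_d.
\]

\subsection{Factors of type $D_k^\HH$.}\label{factors}
From now on, $A$ is an abelian variety over a number field, $G$ is its
connected Mumford--Tate group and $\mu$ is the Hodge cocharacter. The
universal cover of $G^\der$ is denoted by $G^\sico$.

Let $Q$ be a $\QQ$-simple factor of $G^\ad$ of type $D_k^\HH$, with
$k\ge4$. We recall from \cite[2.5, 2.7]{No} what this means. The group
$Q_{/\bQ}$ is a product of groups $Q_\iota$ of type $D_k$, permuted
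transitively by $\cG_\QQ$. The vertices of their Dynkin diagrams can be
numbered in the usual way so that the vertices $\alpha_1$ form one
$\cG_\QQ$-orbit, and so that each non-trivial projection of $\mu$ to a
$Q_\iota$ is dual to $\alpha_{k-1}$ or to $\alpha_k$. At least one
projection is non-trivial.

Let $\Delta^*$ be the smallest $\cG_\QQ$-stable set containing the
vertices dual to these projections. It has the same number of elements
in each component of the diagram. We say that $Q$ is \emph{one-sided}
if this number is $1$ and \emph{two-sided} if it is $2$. For $k=4$, the
one-sided groups are by definition of type $D_4^\RR$, so a factor of
type $D_4^\HH$ is two-sided.

We call $Q$ \emph{outer} if some element of $\cG_\QQ$ exchanges
$\alpha_{k-1}$ and $\alpha_k$ in one component, and \emph{inner}
otherwise. An outer factor is two-sided. If $k$ is odd then $Q$ is
outer, see \cite[5.1]{No}.

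Let $I$ index the geometric factors $Q_\iota$ of \emph{all} the factors
of $G^\ad$ of type $D_k^\HH$, for all $k$. For $\iota\in I$, let
$V_\iota$ be the representation of $G^\sico_{/\Cp}$ with highest weight
$\varpi_1$ on the factor $\iota$ and trivial on the other factors. The
factor $\iota$ of $G^\sico_{/\Cp}$ is then $\Spin(V_\iota)$. We denote
by $z_\iota$ the non-trivial element of the kernel of
$\Spin(V_\iota)\to\SO(V_\iota)$, and by $Z$ the group generated by the
$z_\iota$.

\begin{dfn}\label{def-delta}
For $Q$ as above, put
\[
\delta(Q)=\begin{cases}
(k-1)/2&\text{if $k$ is odd,}\\
k/2&\text{if $k$ is even and $Q$ is two-sided,}\\
k/2-1&\text{if $k$ is even and $Q$ is one-sided.}
\end{cases}
\]
We write $\delta_\iota=\delta(Q)$ if $Q_\iota$ is a factor of $Q$. One
always has $\delta_\iota\ge2$. The factor $Q$ is \emph{exceptional} in
the following cases.
\begin{itemize}
\item[(a)] $k$ is odd and $2k=\binom{2r}{r}$ for some $r$, that is,
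$k=35,6435,\ldots$
\item[(b)] $k\equiv2\pmod4$, and $Q$ is inner or $2k$ is a square.
\item[(c)] $k\equiv0\pmod4$ and $Q$ is one-sided.
\end{itemize}
\end{dfn}

\subsection{Results from the literature.}\label{quoted}
In (R1) to (R4), $D$ is an abelian variety over a sufficiently large
number field, with Mumford--Tate group $G_D$ and monodromy group $H_D$.
\begin{itemize}
\item[(R1)] Hodge classes on abelian varieties are absolute Hodge
classes, so that $H_D\subset G_{D/\Qp}$ \cite{De2}. The group $H_D$ is
reductive, and the Galois equivariant maps between the $\rH^1$ of two
abelian varieties are spanned by homomorphisms \cite{Fa}. In
particular, $H_D$ and $G_{D/\Qp}$ have the same commutant on
$\rH^1(D)$.
\item[(R2)] The conjugacy class of the Hodge cocharacter of $D$ is
defined over $\bQ$, and $\mu_\tau$ belongs to its image under $\tau$.
See \cite[Theorem~0.3]{Bl} and \cite[Proposition~7]{Wi}.
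\item[(R3)] The simple factors of $H_{D/\Cp}$ are of classical type,
and their non-trivial irreducible constituents in
$\rH^1(D)\otimes\Cp$ are minuscule \cite[5.10, 5.11]{Pi}.
\item[(R4)] Let $\Conj(G_D)$ be the affine quotient of $G_D$ by
conjugation. For almost all places $v$, the image of a Frobenius
element at $v$ is a $\QQ$-rational point of $\Conj(G_D)$
\cite[Theorem~1.1]{KZ}.
\item[(R5)] A geometric representation whose monodromy group is a torus
belongs to $\langle\rH^1(C)\rangle$ for some abelian variety $C$ of
CM-type \cite[\S6]{FM}.
\item[(R6)] There is an abelian variety $B$ over a number field, with
$G_B^\der=G^\sico/Z$, such that $\rho_{B,p}$ is a weak geometric lift
of $\rho_{A,p}$. For each $\iota\in I$, the representation of
$G_{B/\Cp}$ on $\rH^1(B)\otimes\Cp$ has an irreducible constituent
$U_\iota$ whose restriction to $G^\sico_{/\Cp}$ is $V_\iota$. See
\cite[2.9--2.12, 3.1, 4.5]{No}.
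\item[(R7)] There is a weak geometric lift $\tilde\rho$ of
$\rho_{A,p}$ to a reductive group $\widetilde G$ with
$\widetilde G^\der=G^\sico$ \cite[5.11]{No}.
\end{itemize}

\section{Monodromy in a factor of type $D_k^\HH$}\label{sect-full}

\subsection{}\label{notation-S}
We fix $B$ as in (R6). Let $H$ be its monodromy group, let $S$ be the
universal cover of $H^\der_{/\Cp}$ and let
\[
\phi\colon S\longrightarrow G^\sico_{/\Cp}
\]
be the natural map. For $\iota\in I$, let $R_\iota$ be the image of $S$
in $\SO(V_\iota)$. By (R1), the group $H_{/\Cp}$ acts irreducibly on
$U_\iota$, so its centre acts by scalars. It follows that $R_\iota$
acts irreducibly on $V_\iota$ and that it has the same image as
$H_{/\Cp}$ in $Q_{\iota/\Cp}$. We say that $\iota$ is \emph{full} if
$R_\iota=\SO(V_\iota)$. This means that $\rho_{A,p}$ has Zariski dense
image in $Q_{\iota/\Cp}$.

Let $\nu_{\tau,\iota}$ be the image of $\nu_\tau$ in $R_\iota$. The
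embeddings $\tau$ are the $\tau_0\circ\sigma$ for $\sigma\in\cG_\QQ$.
Thus (R2) gives the following.
\begin{itemize}
\item[$(*)$] Each non-trivial $\nu_{\tau,\iota}$ is dual to a vertex of
$\Delta^*$. Every vertex of $\Delta^*$ in the component $\iota$ occurs
for some $\tau$.
\end{itemize}
Using all the embeddings $\tau$ in a single factor is what allows us to
treat $k=4$ together with the other cases.

If a quasi-cocharacter of $\SO(V_\iota)$ has weights $\pm1/2$, then its
weight space for $1/2$ is a maximal isotropic subspace. These subspaces
form two families, which correspond to $\alpha_{k-1}$ and $\alpha_k$.
Two of them, $L$ and $L'$, are in the same family if and only if
$k-\dim(L\cap L')$ is even. We will speak of the \emph{family} of the
quasi-cocharacter.

\begin{lemma}\label{structure}
Assume that $\iota$ is not full, and write $V=V_\iota$ and $R=R_\iota$.
Then $V=V_1\otimes\cdots\otimes V_s$, where the $V_j$ are self-dual
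minuscule representations of distinct simple factors of $S$. Each $V_j$
has even dimension. If $s=1$, then we are in one of the following
cases.
\begin{itemize}
\item[\rm(A)] $R$ is of type $A_{2r-1}$, with $r\ge4$ even, and $V$ is
the $r$th exterior power of the standard representation.
\item[\rm(B)] $R$ is of type $B_n$, with $n\ge3$, and $V$ is the spin
representation.
\item[\rm(D)] $R$ is of type $D_n$, with $n\ge8$ divisible by $4$, and
$V$ is a half-spin representation.
\end{itemize}
In these three cases, each non-trivial $\nu_{\tau,\iota}$ is conjugate
in $R$ to $\pm\varpi_1^\vee$.
\end{lemma}
\begin{proof}
Since $V$ is irreducible and self-dual, it is a tensor product of
non-trivial self-dual irreducible representations of simple factors.
These are minuscule by (R3). Their weights are therefore non-zero and
come in opposite pairs, so their dimensions are even.

The list consists of the orthogonal minuscule representations of the
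classical groups whose image is not the whole special orthogonal group.
For the last statement, note that a non-trivial $\nu_{\tau,\iota}$ is a
coweight of $R$ with spread $1$ on $V$. The spread is additive on
dominant coweights. In case (A), the spread of $\varpi_j^\vee$ is
$\min(j,2r-j)$, and $\varpi_{2r-1}^\vee$ is conjugate to
$-\varpi_1^\vee$. In case (B), the spread is $j$. In case (D), it is
$j$ for $j\le n-2$, and it is at least $n/2-1\ge3$ for $j=n-1,n$.
\end{proof}

\begin{lemma}\label{parity}
In the situation of lemma~\ref{structure}, assume that $s\ge2$, so that
$k$ is even. A quasi-cocharacter of $R$ with weights $\pm1/2$ on $V$
acts non-trivially on exactly one $V_j$. Two such quasi-cocharacters
which act on the same $V_j$ have the same family. Two which act on
different $V_j$ have the same family if and only if $4$ divides $k$.
\end{lemma}
\begin{proof}
A quasi-cocharacter acting non-trivially on two tensor factors has at
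least three weights. The weight space for $1/2$ is thus of the form
$L_j\otimes\bigotimes_{i\ne j}V_i$, with $\dim L_j=\frac12\dim V_j$.
Take two subspaces of this form. If they belong to the same $j$, then
the dimension of their intersection is a multiple of
$\prod_{i\ne j}\dim V_i$, which is even. If they belong to different
indices, then the intersection has dimension $\frac14\dim V=k/2$.
\end{proof}

\begin{thm}\label{fullness}
Let $Q$ be a factor of $G^\ad$ of type $D_k^\HH$ which is not
exceptional. Then all geometric factors of $Q$ are full.
\end{thm}
\begin{proof}
Suppose that a factor $\iota$ of $Q$ is not full. We use the notation
of lemma~\ref{structure}.

If $k$ is odd, then $\dim V=2k$ is not divisible by $4$. Hence $s=1$
and we are in case (A), so that $Q$ is exceptional.

Now let $k$ be even. As $Q$ is not exceptional, it is two-sided. By
$(*)$, both families occur among the $\nu_{\tau,\iota}$. If $s=1$, then
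the non-trivial $\nu_{\tau,\iota}$ are conjugate up to sign. Changing
the sign replaces the isotropic subspace by a complementary one, which
is in the same family because $k$ is even. Only one family would then
occur, so we must have $s\ge2$. Lemma~\ref{parity} now forces
$k\equiv2\pmod4$, and hence $s=2$. In this case $Q$ is outer, because
it is not exceptional. We will reach a contradiction by showing that
$2k$ is a square.

Let $T_R$ be a maximal torus of $R$. We claim that it is normalized by
an orthogonal transformation $g$ of $V$ of determinant $-1$. Let $Y$ be
the Zariski closure of the image of $H$ in $\Conj(Q)_{/\Cp}$. By (R4)
and Chebotarev's theorem, $Y$ is the closure of a set of $\QQ$-rational
points, so it is defined over $\QQ$. The closure $Y_\iota$ of its
projection to $\Conj(Q_\iota)$ is therefore defined over $\bQ$, and
stable under the stabilizer of $\iota$ in $\cG_\QQ$.

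Let $\overline T_R$ be the image of $T_R$ in $Q_{\iota/\Cp}$. Choose a
maximal torus $T$ containing it, with Weyl group $\Omega$. Then
$\Conj(Q_\iota)_{/\Cp}=T/\Omega$, and the irreducible components of the
inverse image of $Y_\iota$ in $T$ are the $\Omega$-conjugates of
$\overline T_R$. The Galois action on $\Conj(Q_\iota)$ is induced by
the action on the character group of $T$ through the automorphisms of
the Dynkin diagram. Since $Q$ is outer, the diagram automorphism
exchanging $\alpha_{k-1}$ and $\alpha_k$ must carry $\overline T_R$ to
one of its $\Omega$-conjugates. That automorphism is induced by a
reflection of $V$, and the claim follows.

Write $T_R=T_1T_2$, where $T_j$ comes from the factor acting on $V_j$.
Let $\cN$ be the set of quasi-cocharacters of $T_R$ with weights
$\pm1/2$ on $V$. It is non-empty by $(*)$. By lemma~\ref{parity}, it is
the disjoint union of sets $\cN_1$ and $\cN_2$ of quasi-cocharacters of
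$T_1$ and $T_2$, and the family is constant on each $\cN_j$. The
element $g$ preserves $\cN$ and changes the family of each of its
elements. So $g$ exchanges $\cN_1$ and $\cN_2$.

Each $\cN_j$ is then non-empty and stable under the Weyl group of a
simple group, so it generates $T_j$. Hence $g$ exchanges $T_1$ and
$T_2$. As $V_j$ is minuscule, the number of distinct weights of $T_j$
on $V$ is $\dim V_j$. We conclude that $\dim V_1=\dim V_2$, so $2k$ is
a square.
\end{proof}

\section{Independence of the full factors}\label{sect-indep}

\begin{lemma}\label{faltings}
Let $D$ be an abelian variety over a number field and let $U$ be an
irreducible constituent of the representation of $G_{D/\Cp}$ on
$\rH^1(D)\otimes\Cp$. Let $U'$ be an irreducible representation of
$G_{D/\Cp}$. If $U$ and $U'$ are isomorphic as representations of
$H_{D/\Cp}$, then they are isomorphic as representations of
$G_{D/\Cp}$.
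\end{lemma}
\begin{proof}
Both representations can be defined over $\bQ$. Each $\mu_\tau$ factors
through $H_D$, so it has the same weights on $U$ and on $U'$. By (R2),
the same is true for every $\cG_\QQ$-conjugate of the class of the
Hodge cocharacter. These conjugates therefore have weights in $\{0,1\}$
on $U'$. The weight cocharacter is central and defined over $\QQ$, and
it is the product of the Hodge cocharacter and its complex conjugate.
Comparing $\det U$ with $\det U'$, we see that it acts on $U'$ with
weight $1$.

Let $M$ be the irreducible $\QQ$-linear representation of $G_D$ which
contains $U'$. Its constituents over $\bQ$ are the conjugates of $U'$.
So $M$ is a polarizable Hodge structure of type $(1,0),(0,1)$, and
$M=\rH^1(D')$ for a complex abelian variety $D'$.

Being a representation of $G_D$, the space $M$ is also the Betti
realization of a motive for absolute Hodge classes over $\bQ$. By (R1),
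that motive is isomorphic to $h^1(D')$ over $\CC$. It follows that all
conjugates of $D'$ under $\mathrm{Aut}(\CC/\bQ)$ are isogenous to $D'$.
They thus form countably many isomorphism classes, so $D'$ is defined
over $\bQ$. The isomorphism of motives is then defined over a number
field, and the Galois representation of $D'$ is $M\otimes\Qp$.

By Faltings' theorem, every $H_D$-equivariant map from $M\otimes\Cp$ to
$\rH^1(D)\otimes\Cp$ is $G_D$-equivariant. We apply this to the
composite of a $G_D$-equivariant projection onto $U'$ with the given
isomorphism $U'\to U$.
\end{proof}

\subsection{}\label{zeta}
If $\iota$ is full, then exactly one simple factor $S_\iota$ of $S$
maps non-trivially to $\Spin(V_\iota)$, and it maps isomorphically. Let
$\zeta_\iota\in S_\iota$ be the element which corresponds to $z_\iota$
under this isomorphism. The group $S_\iota$ may also map non-trivially
to other factors of $G^\sico_{/\Cp}$, so the equality
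$\phi(\zeta_\iota)=z_\iota$ requires proof. The next proposition is the
first step.

\begin{prop}\label{independence}
If $\iota$ and $\kappa$ are distinct full elements of $I$, then
$S_\iota\ne S_\kappa$.
\end{prop}
\begin{proof}
Suppose that $S_\iota=S_\kappa$. We get an isomorphism
$\Spin(V_\iota)\cong\Spin(V_\kappa)$ which carries $\nu_{\tau,\iota}$
to $\nu_{\tau,\kappa}$ for every $\tau$. It matches the vertices
$\alpha_1$. For $k\ge5$ this is automatic. For $k=4$, both factors are
two-sided, so by $(*)$ the vertex $\alpha_1$ is the only endpoint to
which no $\nu_\tau$ is dual.

Thus $V_\iota\cong V_\kappa$ as representations of $S$. The group
$H_{/\Cp}$ acts on the line $\Hom_S(U_\iota,U_\kappa)$ through a
character $\eta$, and $U_\kappa\cong U_\iota\otimes\eta$ as
representations of $H_{/\Cp}$.

Apply (R5) to a faithful representation of $H^\ab$. We obtain an
abelian variety $C$ of CM-type such that $\eta$ occurs in a tensor
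construction on $\rH^1(C)\otimes\Cp$. As $G_C$ is a torus, the Galois
character given by $\eta$ comes from a character $\eta'$ of
$G_{C/\Cp}$. Lemma~\ref{faltings}, for $D=B\times C$, shows that
$U_\kappa$ and $U_\iota\otimes\eta'$ are isomorphic representations of
$G_{D/\Cp}$. This is impossible, because $G_D^\der$ maps onto
$G_B^\der$ and $V_\iota\not\cong V_\kappa$.
\end{proof}

\section{Weak geometric liftings and the categories $\cH_d$}
\label{sect-main}

\begin{lemma}\label{spin-width}
Let $\iota$ be full. Every representation of $S$ on which $\zeta_\iota$
acts non-trivially has width at least $\delta_\iota$. One of the
half-spin representations of $S_\iota$ has width exactly
$\delta_\iota$.
\end{lemma}
\begin{proof}
Spreads add up in tensor products, so it is enough to consider an
irreducible representation of $S_\iota$. In the standard coordinates,
its highest weight $\lambda$ satisfies
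$\lambda_1\ge\cdots\ge\lambda_{k-1}\ge|\lambda_k|$. The element
$\zeta_\iota$ acts non-trivially if and only if all the $\lambda_i$ lie
in $\frac12+\mathbf Z$. In that case $|\lambda_i|\ge\frac12$ for all
$i$.

The coweights dual to $\alpha_k$ and $\alpha_{k-1}$ are
$\nu^\pm=(\frac12,\ldots,\frac12,\pm\frac12)$. If $w_0$ is the longest
element of the Weyl group, then the spread of $\nu^\pm$ is
\[
\langle\lambda-w_0\lambda,\nu^\pm\rangle=
\begin{cases}
\lambda_1+\cdots+\lambda_{k-1}&\text{if $k$ is odd,}\\
\lambda_1+\cdots+\lambda_{k-1}\pm\lambda_k&\text{if $k$ is even.}
\end{cases}
\]
The signs which occur are given by $(*)$. If $k$ is odd, the spread is
at least $(k-1)/2$. If $k$ is even, it is at least $(k-2)/2$ for either
sign, because $\lambda_{k-1}\pm\lambda_k\ge0$. In the two-sided case
both signs occur, and the larger spread is
$\lambda_1+\cdots+\lambda_{k-1}+|\lambda_k|\ge k/2$.

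In each case the bound is attained by
$\lambda=(\frac12,\ldots,\frac12,\pm\frac12)$. In the one-sided case
one takes the sign opposite to that of the coweight which occurs.
\end{proof}

\begin{lemma}\label{non-full}
Assume that $\kappa\in I$ is not full and let $\widetilde R$ be the
image of $S$ in $\Spin(V_\kappa)$. Then $\widetilde R$ has a faithful
representation of width at most $1$.
\end{lemma}
\begin{proof}
We use the notation of lemma~\ref{structure}, with $V=V_\kappa$ and
$R=R_\kappa$. The representation $V$ has width $1$, so we may assume
that the isogeny $\widetilde R\to R$ has degree $2$.

First let $s=1$. Case (B) does not occur, because $R$ is then simply
connected. In case (A), one has $\widetilde R=\SL_{2r}/\mu_{r/2}$ and
we take the exterior power of degree $r/2$. In case (D), one has
$\widetilde R=\Spin_{2n}$ and we take the sum of the two half-spin
representations. These representations are faithful, and
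$\pm\varpi_1^\vee$ has spread $1$ on their irreducible constituents.

Now let $s\ge2$ and let $R_j$ be the image of $S$ in $\GL(V_j)$. A
cocharacter of $\SO(V)$ lifts to $\Spin(V)$ if and only if the sum of
its positive weights, counted with multiplicities, is even. For a
cocharacter of $R_j$, all the multiplicities are divisible by the even
number $\dim V/\dim V_j$. Hence the isogeny $\prod R_j\to R$ lifts to
an isogeny $\prod R_j\to\widetilde R$.

As $V_j$ is irreducible and self-dual, the centre of $R_j$ is contained
in $\{\pm1\}$. Every character of the centre of $\prod R_j$ is
therefore the central character of
$V_J=\bigotimes_{j\in J}V_j$ for some $J\subset\{1,\ldots,s\}$. Choose
a character which is trivial on the kernel of the map to $\widetilde R$
and non-trivial on the kernel of the map to $R$. For the corresponding
$J$, the sum $V\oplus V_J$ is a faithful representation of
$\widetilde R$. The width of $V_J$ is at most that of $V$.
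\end{proof}

\begin{lemma}\label{central}
If $\iota$ is full, then $\phi(\zeta_\iota)=z_\iota$.
\end{lemma}
\begin{proof}
Since $\delta_\iota\ge2$, lemma~\ref{spin-width} shows that
$\zeta_\iota$ acts trivially on every representation of $S$ of width at
most $1$. One of these is $\rH^1(B)\otimes\Cp$, on which $G^\sico/Z$
acts faithfully. So $\phi(\zeta_\iota)\in Z$.

The component of $\phi(\zeta_\iota)$ at $\iota$ is $z_\iota$. Its
component at $\kappa\ne\iota$ is trivial, by
proposition~\ref{independence} if $\kappa$ is full and by
lemma~\ref{non-full} if it is not.
\end{proof}

\subsection{}\label{notation-W}
Let $\rho'\colon\cG_F\to G'(\Qp)$ be any weak geometric lift of
$\rho_{A,p}$. Let $W$ be any $\Qp$-linear representation of $G'$,
viewed as a Galois representation through $\rho'$. The group $Z$ acts
on $W\otimes\Cp$ through the map $G^\sico\to G'^\der$.

The monodromy group of $\rho'$ has reductive image in $G^\ad$, by (R1),
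and the kernel of this projection lies in the centre of $G'$. This
monodromy group is thus reductive, so $W$ is semisimple.

\begin{thm}\label{main}
Let $A$ be any abelian variety over a number field, let $p$ be any
prime number and let $W$ be as in~\ref{notation-W}. For $d\ge1$, the
following conditions are equivalent.
\begin{enumerate}
\item The Galois representation $W$ belongs to $\cH_d$.
\item For every full $\iota\in I$ with $\delta_\iota>d$, the element
$z_\iota$ acts trivially on $W\otimes\Cp$.
\end{enumerate}
In particular, the second condition holds if $W$ belongs to $\cV_d$.
\end{thm}
\begin{proof}
Assume the first condition. Then $W\in\langle U\rangle$ for a geometric
representation $U$ of width at most $d$. Since $W$ is semisimple, we
can replace $U$ by its semisimplification.

Let $H_1$ be the monodromy group of $(\rho_{B,p},\rho',U)$. It is
reductive and maps onto $H$. The universal cover $S_1$ of
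$H^\der_{1/\Cp}$ is therefore of the form $S\times S'$, and the
quasi-cocharacters $\nu_\tau$ of $S_1$ project to those of $S$. The
natural map $S_1\to G'^\der_{/\Cp}$ is equal to the composite
\[
S_1\longrightarrow S\stackrel{\phi}{\longrightarrow}G^\sico_{/\Cp}
\longrightarrow G'^\der_{/\Cp},
\]
because both maps have the same projection to the adjoint group.

Let $\iota$ be full with $\delta_\iota>d$. An irreducible constituent
of $U\otimes\Cp$ is the tensor product of an irreducible representation
of $S$ and one of $S'$, and the former has width at most $d$. By
lemma~\ref{spin-width}, the element $(\zeta_\iota,1)$ acts trivially on
$U\otimes\Cp$. It then acts trivially on $W\otimes\Cp$. By
lemma~\ref{central}, its action there is that of $z_\iota$. This proves
the second condition.

Conversely, assume the second condition. Let $H_2$ be the monodromy
group of $(\rho_{B,p},\tilde\rho,\rho')$, with $\tilde\rho$ as in (R7).
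The three representations agree in $G^\ad$, so the kernel of $H_2\to H$
is central and of multiplicative type. Hence $H_2$ is reductive, and
$S$ is the universal cover of $H_{2/\Cp}^\der$. As
$\widetilde G^\der=G^\sico$, we can identify $H^\der_{2/\Cp}$ with
$\phi(S)$. All representations of $H_2$ are geometric Galois
representations.

Let $N$ be the intersection of the kernels of the irreducible
representations of $H_{2/\Cp}$ of width at most $d$. Finitely many of
them suffice to cut out $N$. By~\ref{width}, there is thus a
$\Qp$-linear representation $U$ of $H_2$, of width at most $d$, with
kernel $N$. By~\ref{basic}, it is enough to show that $N$ acts
trivially on $W\otimes\Cp$.

Characters have width $0$, so $N\subset\phi(S)$. Irreducible
representations of $\phi(S)$ extend to $H_{2/\Cp}$, so $N$ acts
trivially on every representation of $\phi(S)$ of width at most $d$.
Taking $\rH^1(B)\otimes\Cp$, we find that $N\subset Z$. If $\kappa$ is
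not full, then $N$ projects trivially to $\Spin(V_\kappa)$, by
lemma~\ref{non-full}. If $\kappa$ is full and $\delta_\kappa\le d$, the
same holds by the last statement of lemma~\ref{spin-width}. So $N$ is
contained in the group generated by the $z_\iota$ with $\iota$ full and
$\delta_\iota>d$. These elements act trivially by assumption.
\end{proof}

\begin{cor}\label{converse}
Assume that $G^\ad$ has no exceptional factor, or that $\rho_{A,p}$ has
Zariski dense image in $G$. Let $W$ be as in~\ref{notation-W}.
\begin{enumerate}
\item The representation $W$ belongs to the tannakian category
generated by abelian varieties if and only if $Z$ acts trivially on
$W\otimes\Cp$.
\item Suppose that $Z$ acts non-trivially, and let $\delta$ be the
largest $\delta_\iota$ for which $z_\iota$ acts non-trivially. Then $W$
belongs to $\cH_\delta$ and not to $\cH_{\delta-1}$. In particular,
over no finite extension of $F$ does $W$ belong to the tannakian
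category generated by the smooth proper varieties of dimension less
than $\delta$.
\end{enumerate}
\end{cor}
\begin{proof}
All $\iota\in I$ are full, by theorem~\ref{fullness} or by hypothesis.
Theorem~\ref{main} then gives the second statement, and with it the
necessity in the first.

The sufficiency is essentially \cite[4.9]{No}, and in our notation it
is proved as follows. The kernel of
$H_2\to\GL(\rH^1(B))\times H_2^\ab$ is contained in $Z$. If $Z$ acts
trivially, then $W$ is in the category generated by $\rH^1(B)$ and the
representations of $H_2^\ab$. By (R5), this category is contained in
$\cV_1$.
\end{proof}

\begin{cor}\label{roots}
For every $d\ge1$, there is a geometric representation $W$ such that
$W\otimes W$ belongs to $\cV_1$ and $W$ does not belong to $\cV_d$.
\end{cor}
\begin{proof}
Take $k=2d+3$. For a general complex abelian variety of dimension $2k$
with multiplication by a definite quaternion algebra over $\QQ$, the
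adjoint Mumford--Tate group is absolutely simple of type $D_k^\HH$. By
specialization, there is such a variety over a number field for which
$\rho_{A,p}$ has Zariski dense image, see \cite[Theorem~1.7]{No95} and
\cite[6.3]{No}. Then $Z=\{1,z\}$ and $\delta=d+1$. Let $W$ be the
eigenspace of $z$ for the eigenvalue $-1$ in a faithful representation
of $\widetilde G$, and apply corollary~\ref{converse} to $W$ and to
$W\otimes W$.
\end{proof}

\begin{cor}\label{equivalence}
Assume that all simple factors of $G^\ad$ are of type $D_k^\HH$, where
$k$ may vary and exceptional factors are allowed. The following
conditions are equivalent.
\begin{enumerate}
\item The image of $\rho_{A,p}$ is Zariski dense in $G$.
\item No $\Qp$-linear representation of $\widetilde G$ on which $Z$
acts non-trivially belongs to $\cH_1$.
\end{enumerate}
Both conditions hold if no factor is exceptional, for example if all
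factors are of type $D_4^\HH$.
\end{cor}
\begin{proof}
Corollary~\ref{converse} shows that the first condition implies the
second, and that the second holds if no factor is exceptional.

Assume the second condition, and suppose that some $\kappa\in I$ is not
full. Extend a half-spin representation of $\Spin(V_\kappa)$ to
$\widetilde G_{/\Cp}$, and let $W$ be the irreducible $\Qp$-linear
representation which contains it. As $H$ is defined over $\Qp$, no
conjugate of $\kappa$ over $\Qp$ is full. So $z_\iota$ acts trivially
on $W\otimes\Cp$ for every full $\iota$. Theorem~\ref{main} gives
$W\in\cH_1$, which is a contradiction.

Hence all $\iota$ are full. By proposition~\ref{independence}, the map
$\phi$ is surjective, so the monodromy group of $A$ contains
$G^\der_{/\Qp}$. It also contains the connected centre of $G_{/\Qp}$,
by \cite[Theorem~1.3.1]{Va} or \cite[Corollary~2.11]{UY}.
\end{proof}

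\subsection{Remark.}
The distinction between $D_4^\RR$ and $D_4^\HH$ in \cite[2.7]{No} is
the first instance of a distinction which exists for every even $k$.
For $k=4$, the one-sided groups would have $\delta=1$, and their simply
connected lifts do come from abelian varieties. For $k=6$, the
one-sided groups have $\delta=2$ and the two-sided ones have
$\delta=3$. We expect that, in corollary~\ref{converse}, the
representation $W$ always belongs to $\cV_\delta$. This would be a
sharp form of the Fontaine--Mazur conjecture for weak geometric
liftings, and it is not proved here.

\end{document}
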